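# $SL(2,\mathbf Z)$ Multiplets in $\mathcal N=4$ SYM Theory at Finite Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the coupling dependence of scaling dimensions in $D=4$, $\mathcal N=4$ SYM theory. Positivity of the energy flux limits the gradient of the dimension $\Delta$ of any long multiplet by an explicit rational function of $\Delta$. The inequality holds for every $N$ and every complex coupling, and the Konishi multiplet saturates it at one loop. As a consequence, the leading formula for the dimensions of the $(p,q)$ duals of the Konishi operator becomes an exact upper bound, with no assumption about instantons or level crossing.

## 1. Introduction

Duality identifies $\mathcal N=4$ super Yang-Mills (SYM) theories whose couplings $\tau=\tau_1+i\tau_2=\frac{\theta}{2\pi}+\frac{4\pi i}{g^2}$ differ by a modular transformation. In the superconformal phase it preserves the spectrum but may permute individual operators. Tseng [1] observed that the permutation is dictated by the functions $\Delta(\tau)$, and proved that a modular invariant function with no $\theta$ dependence is constant. Assuming that the Konishi dimension is independent of $\theta$, he placed the Konishi operator in a $(p,q)$ multiplet with

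$$\Delta_{(p,q)}=2+\frac{3N}{\pi}\frac{|p+q\tau|^2}{\tau_2}+\dots\tag{1.1}$$

This expansion is controlled only near the cusp $\tau=-p/q$. Moreover the assumption fails, since instantons contribute at order $g^4e^{2\pi i\tau}$ [2]. Later work has usually treated the Konishi dimension as modular invariant [3], although a non-trivial multiplet has also been considered [4].

At finite coupling, the bootstrap gives numerical upper bounds on the lightest singlet for individual values of $N$ [4,5], and on the lightest single-trace scalar in the planar limit [6]. The closest result on the variation of dimensions is that of Baume and Calderón-Infante [7]. Expanding about a higher-spin point, they show that the derivative of an anomalous dimension $\gamma$ is $O(\gamma)$, without determining the constant. Sharp rates are known in two dimensions [8].

In this paper we derive an exact inequality. Let $|\nabla\Delta|=\tau_2\sqrt{(\partial_1\Delta)^2+(\partial_2\Delta)^2}$ be the norm of the gradient in the modular invariant metric $|d\tau|^2/\tau_2^2$. For every singlet scalar long multiplet, we show that

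$$|\nabla\Delta|\le f(\Delta)\equiv\frac{(\Delta-2)\Delta(\Delta+4)(\Delta+6)}{32(\Delta+2)}\left(1+\frac{16}{3(\Delta+2)^2}\right).\tag{1.2}$$

A similar bound holds for all other long multiplets. Since $f(2+\gamma)=\gamma+\frac5{12}\gamma^2+\dots$, the Konishi operator saturates (1.2) as $g\to0$. Integrating (1.2) turns (1.1) into a non-perturbative bound.

Our tool is the conformal collider [9]. Interference between different operators was used to bound OPE coefficients in [10], and superdescendant states were used in [11]. Here the interference is between two descendants in one long multiplet. It violates the bonus $U(1)_Y$ symmetry of [12], by an amount proportional to $\nabla\Delta$.

Section two lists our inputs and sets up superspace. Section three proves the inequality and applies it to the duals of the Konishi multiplet. Section four discusses what remains open.

## 2. Superconformal multiplets of the $\mathcal N=4$ SYM theory

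We take the gauge group $SU(N)$. The $SU(4)$ singlets in the supercurrent multiplet are the stress tensor $T$ and the marginal operators $\Phi,\bar\Phi$. We treat the theory as a family of unitary superconformal theories with discrete spectra, and use three established inputs.

**(I)** The energy flux $\mathcal E(n)$ in the direction $n$ is a positive operator [13]. It commutes with the momenta and supercharges, and $\int d^2n\,(1,\vec n)\,\mathcal E(n)=P^\mu$ [9].

**(II)** The first-order shifts of the dimensions are the eigenvalues of the marginal perturbation integrated over $S^3$. If $\Phi$ is normalized by supersymmetry relative to $T$, the perturbation is $\kappa\,(\delta\tau/\tau_2)\Phi+{\rm c.c.}$, with $|\kappa|$ independent of $\tau$. This holds because $\langle\Phi\bar\Phi\rangle$ is fixed by the central charge, while the Zamolodchikov metric is exactly a constant times $|d\tau|^2/\tau_2^2$ [14].

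**(III)** The Konishi anomalous dimension is $\gamma_K=\frac{3N}{\pi\tau_2}-\frac{3N^2}{\pi^2\tau_2^2}+\dots$ [15].

At a level crossing, bounds on $|\nabla\Delta|$ refer to one-sided derivatives in unit directions. For each direction we use an eigenvector of the corresponding perturbation.

The complexified superconformal group acts linearly on supertwistors $(\lambda,\mu,\chi)\in\mathbf C^{2+2|4}$. A point of superspace is a flag

$$\{\mu=x_+\lambda,\ \chi=\vartheta\lambda\}\subset\{\mu=x_-\lambda+\bar\vartheta\chi\},\qquad x_+-x_-=\bar\vartheta\vartheta .$$

Here $x_\pm$ are $2\times2$ matrices, and $\vartheta_{A\alpha}$ has flavor index $A=1,\dots,4$. We absorb factors of $i$, so that positive Hermitian $x$ means separation in Euclidean time. A singlet scalar superconformal primary of dimension $2a$ has two-point function

$$W_a=(\det x_+\det x_-)^{-a}.$$

We pass to momentum space with the Gaussian and gamma integral

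$$\frac{1}{x_{11}^{\,j}(\det x)^{a}}=\frac{1}{\pi\Gamma(a)\Gamma(a+j-1)}\int_{k>0}dk\;e^{-{\rm tr}\,kx}\,\frac{(\det k)^{a+j-2}}{k_{22}^{\,j}},\tag{2.1}$$

where $dk=dk_{11}dk_{22}d^2k_{12}$.

Write a supertranslation invariant kernel as $\int dP\,e^{-{\rm tr}Px_-}\varphi(P,\vartheta,\bar\vartheta)$ and go to the rest frame $P=1$. The covariant derivatives act on $\varphi$ as eight fermionic oscillators $b=\partial_\vartheta$, $b^\dagger=\partial_{\bar\vartheta}+\vartheta$. The components of the superfield span the Fock space of the supercharges tensored with that of the $b$'s. An operator commuting with the supercharges is therefore a matrix on the second factor. For each oscillator the dictionary is

$$1\leftrightarrow|0\rangle\langle0|,\qquad 1+\vartheta\bar\vartheta\leftrightarrow|1\rangle\langle1|,\qquad\vartheta\leftrightarrow|1\rangle\langle0|,\qquad\bar\vartheta\leftrightarrow|0\rangle\langle1|.\tag{2.2}$$

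The first two entries are the positive kernels $e^{-{\rm tr}Px_\mp}$ of an antichiral and a chiral superfield. The others follow by acting with $b^\dagger$ and $b$. Positive operators give positive matrices. Overall phases of off-diagonal elements will not matter.

For $0<k<1$ define $k'=1-k$ and

$$v=k_{22},\quad v'=1-v,\quad w=\frac{\det k}{v},\quad w'=\frac{\det k'}{v'},\quad w''=\frac{|k_{12}|^2}{vv'}.$$

Then $w+w'+w''=1$, and $dk=\pi vv'\,dv\,dw\,dw'$ after integrating over the phase of $k_{12}$. By (2.1), $W_a$ corresponds to

$$\varphi=\frac1{[\pi\Gamma(a)\Gamma(a-1)]^2}\int dk\,(\det k\det k')^{a-2}e^{\vartheta k\bar\vartheta}.\tag{2.3}$$

For one flavor, $e^{\vartheta k\bar\vartheta}=1+\vartheta_\alpha k_{\alpha\beta}\bar\vartheta_\beta+\det k\,\vartheta_1\bar\vartheta_1\vartheta_2\bar\vartheta_2$. Label the states of that flavor by the occupation numbers for $\alpha=1,2$. By (2.2), the diagonal element is $v'w'$ in the state $(0,0)$ and $v'(1-w')$ in the state $(1,0)$.

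Let $|m\rangle$ have flavors $1,\dots,m$ in the state $(1,0)$ and the others empty. The beta integrals in (2.3) give its squared norm,

$$\mathcal N_m=\frac{(a)_4\,(a)_m\,(a-1)_{4-m}}{\pi\,\Gamma(2a+3)\Gamma(2a+4)},\tag{2.4}$$

where $(a)_m=a(a+1)\cdots(a+m-1)$.

## 3. $SL(2,\mathbf Z)$ multiplets at finite coupling

***Theorem 1.*** *Let $\mathcal O$ be the primary of a long multiplet, with dimension $\Delta(\tau)$.*

*(i) If $\mathcal O$ is a Lorentz scalar and an $SU(4)$ singlet, then $|\nabla\Delta|\le f(\Delta)$.*

*(ii) In general, take any unitary superconformal representation whose primary has the same spins as $\mathcal O$ and the conjugate $SU(4)$ representation. It need not occur in the theory. If its dimension is $\tilde\Delta$, then*

$$|\nabla\Delta|\le\frac{\Delta}{\Delta+\tilde\Delta}\,f(\Delta+\tilde\Delta).$$

*Proof.* Part (i) is the case of (ii) with the trivial representation, $\tilde\Delta=0$. In the tensor product of the two representations, contract the primaries into a singlet scalar superconformal primary $\Psi$ of dimension

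$$2a=\Delta+\tilde\Delta>2 .$$

Let the supercurrent multiplet act on the first factor only. It is still covariant, and $\mathcal E(n)$ is still positive. We determine $\mathcal E(n)$ in the multiplet of $\Psi$ in section 3.1 and impose positivity in section 3.2.

### 3.1. The supercurrent multiplet in a long multiplet

The supercurrent multiplet is a field $\mathcal T$ on the space of $(2|2)$-planes in $\mathbf C^{4|4}$ [16]. As a function of a basis of the plane, it has weight $-2$ in the Berezinian. Put $\chi'=(\chi^1,\chi^2)$ and $\chi''=(\chi^3,\chi^4)$. The usual chart is

$$\mu=x\lambda+\bar\rho\chi',\qquad\chi''=\rho\lambda+y\chi',$$

with the basis on which $(\lambda,\chi')$ is the unit matrix.

**The one-point function.** By $SU(4)$ invariance, $\langle\Psi|\mathcal T|\Psi\rangle$ is independent of $y$ and has total degree four in $\rho,\bar\rho$. Invariance under rotations and dilatations then leaves

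$$\langle\Psi|\mathcal T|\Psi\rangle=\mathsf A\,\frac{\det(\rho x^{-1}\bar\rho)}{\det x}+\frac{\mathsf B\,\delta^4(\rho)+\bar{\mathsf B}\,\delta^4(\bar\rho)}{(\det x)^2}.\tag{3.1}$$

These terms are the expectation values of $T$, $\Phi$ and $\bar\Phi$. The Ward identity gives $\mathsf A\propto\Delta$, and (II) gives $|\mathsf B|\propto|\nabla\Delta|$.

By (II), the ratio of the two constants can be read off in the free theory. There $\mathcal T$ is the square of a superfield containing $\rho^3F\rho^4+\bar\rho_1\bar F\bar\rho_2$, where $F$ is the symmetric bispinor of $\mathbf F=\mathbf E+i\mathbf B$.

The coefficient of $\delta^4(\rho)$ has modulus $2|\det F|=2|\mathbf F^2|$. The coefficient of $\rho^3\rho^4\bar\rho_1\bar\rho_2$ is $2F\otimes\bar F$, whose trace, formed with the time direction, is $4|\mathbf F|^2$. The Maxwell energy density is $h=\frac12|\mathbf F|^2$, and its variation with $\tau$ has norm $|\nabla h|=\frac12|\mathbf F^2|$. So the ratio of the first coefficient to the trace is $|\nabla h|/2h$. In (3.1) at $x=1$ the trace has modulus $6|\mathsf A|$. Hence

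$$\frac{|\mathsf B|}{|\mathsf A|}=\frac{3|\nabla\Delta|}{\Delta}.\tag{3.2}$$

**The flux.** Let $e_1,e_2$ be unit vectors. A generator of null infinity is described by the planes with basis

$$(0,e_2,0),\qquad(e_1,ue_1,\chi''=\rho),\qquad(0,\bar\rho_ie_1,\chi'=e_i),\quad i=1,2.\tag{3.3}$$

Now $\rho$ and $\bar\rho$ have two components each. The coefficient of $\rho^2\bar\rho^2$ in $\mathcal T$ is $T_{uu}$ plus total $u$ derivatives [17]. Thus $\mathcal E(n)\propto\int du\,d^2\rho\,d^2\bar\rho\,\mathcal T$, for the direction with $n\cdot x=x_{11}$.

Place the two operators $\Psi$ at the origin and at $(x_\pm,\vartheta,\bar\vartheta)$. They are sent to the origin and to infinity by

$$\hat\lambda=\lambda-x_-^{-1}(\mu-\bar\vartheta\chi),\qquad\hat\mu=x_+^{-1}\mu,\qquad\hat\chi=r(\chi-\vartheta x_+^{-1}\mu).\tag{3.4}$$

This map has unit Berezinian when $r^4=1/\det x_+$. The three-point function divided by $W_a$ is therefore (3.1), evaluated on the image of (3.3). The operator ordering puts the $u$ contour between the two poles, so the integral is a residue at $u=0$. Write $t=(x_+)_{11}$. We drop overall signs.

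*The $\mathsf A$ term at $\vartheta=\bar\vartheta=0$.* The matrix $\rho x^{-1}\bar\rho$ in (3.1) is the difference between the slopes $d\chi''/d\chi'$ of the plane on $\mu=0$ and on $\lambda=0$. After (3.4) these slopes are $-\rho\bar\rho/u$ and $-\rho\bar\rho/(u-t)$. The remaining factor, including the Berezinian weight, is $r^4/(\det\hat\lambda\det\hat\mu)=\det x/[u(u-t)]$. The coefficient of $\rho^2\bar\rho^2$ and its residue are

$$\frac{2\mathsf A\,t^2\det x}{u^3(u-t)^3}\ \longrightarrow\ 12\mathsf A\,\frac{\det x}{t^3}.\tag{3.5}$$

*The $\mathsf B$ term.* In an arbitrary basis this term is

$$\mathsf B\int d^4\sigma\,\frac{\delta^8(\hat\chi)}{(\det\hat\lambda\det\hat\mu)^2}.$$

The integrand is evaluated on the two even basis vectors, shifted by combinations $\sigma_1,\sigma_2$ of the odd ones. This expression has the required weight and reduces to (3.1) in the usual chart.

For (3.3), put $s=\sigma_1\cdot\bar\rho$ and absorb $\sigma_2\cdot\bar\rho$ into $u$. The integral over $\sigma_2$ and $\rho$ removes the delta function of the second vector, giving $r^4$. The integral over $\sigma_1$ and $\bar\rho$ gives $\partial_s^2$ at $s=0$. Define $t_s$ and $\zeta_s$ by

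$$\det x_+\cdot x_+^{-1}(e_2+se_1)=t_s\,(\zeta_s,1).$$

Then $t_0=t$ and $\zeta_0=-(x_+)_{12}/t$. Let $\Theta(\zeta)=\prod_A(\vartheta_{A2}+\zeta\vartheta_{A1})$. The delta function of the first vector is $r^4t_s^4\Theta(\zeta_s)/(\det x_+)^4$. On its support, $x_-^{-1}$ and $x_+^{-1}$ agree on $e_2+se_1$. It follows that $\det\hat\mu=-u/\det x_+$ and $\det\hat\lambda=(t_s-u)/\det x_+$. We obtain

$$\frac{\mathsf B}{(\det x_+)^2}\,\partial_s^2\frac{t_s^4\Theta(\zeta_s)}{u^2(u-t_s)^2}\ \longrightarrow\ \frac{2\mathsf B}{(\det x_+)^2}\,\partial_s^2\big[t_s\Theta(\zeta_s)\big]=4\mathsf B\,H,$$

$$H=\frac{\Theta''(\zeta_0)}{2t^3}.\tag{3.6}$$

The last step uses that $\zeta_s$ is a fractional linear function of $s$ with determinant $\det x_+$.

Combining (3.2), (3.5) and (3.6), the kernel of the flux is

$$W_a\,\big(\Delta\,G+c\,H+{\rm h.c.\ of\ }cH\big),\qquad|c|=|\nabla\Delta|.\tag{3.7}$$

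Here $G$ is the complete $\mathsf A$ term, normalized to $\det x/t^3$ at $\vartheta=\bar\vartheta=0$. It preserves the number of oscillators, while $H$ raises it by four. By (2.1), $2aW_aG$ and $W_a$ have the same transform at $P=1$, $\vartheta=\bar\vartheta=0$. So our units are those in which an isotropic distribution of the total energy has flux $1$.

**The function $G$.** By construction, $G$ is independent of the operator and of the coupling. We can therefore compute it from the free Konishi operator, which has $a=1$ and $c=0$.

That operator creates two particles, with momenta $\lambda_1\lambda_1^\dagger$ and $\lambda_2\lambda_2^\dagger$. At fixed momenta their $16\times16$ states form a single massive supermultiplet, with helicities symmetric about zero. They therefore contribute a projector onto one $SU(4)$ singlet Fock state of helicity zero. At $a=1$ both $k$ and $k'$ are null, so every flavor is singly occupied. The state is thus the helicity zero member of the spin-2 singlet.

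For $z\in\mathbf C^2$, let $k_z=(z_1\lambda_1+z_2\lambda_2)(z_1\lambda_1+z_2\lambda_2)^\dagger/|z|^2$. In the rest frame, $e^{\vartheta k_z\bar\vartheta}$ projects onto a coherent state of this spin-2 multiplet. The helicity zero projector is proportional to $[e^{\vartheta k_z\bar\vartheta}]_z$, where $[X]_z$ denotes the coefficient of $|z_1|^4|z_2|^4$ in $|z|^8X$.

For integer $a\ge2$, the extra factor $W_{a-1}$ is a Gaussian integral over $2a-2$ further spinors. Collect all the spinors into a $2\times2a$ matrix $\Lambda$ with rows $U,V$. Then

$$W_aG\propto\left[\int d\Lambda\,|U_1|^4\delta^2(V_1)\,e^{-{\rm tr}\,\Lambda\Pi\Lambda^\dagger x_+-{\rm tr}\,\Lambda(1-\Pi)\Lambda^\dagger x_-}\right]_z,\tag{3.8}$$

$$\Pi=\frac{zz^\dagger}{|z|^2}\oplus\mathbf 1_{a-1}\oplus\mathbf 0_{a-1}.$$

The weight $|U_1|^4\delta^2(V_1)$ measures the energy of the first particle in the direction $n$.

Integer $a$ will suffice. The expansion of $W_aG$ in $\vartheta,\bar\vartheta$ is finite, so by (2.1) its normalized matrix elements are rational functions of $a$.

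**Sum rules.** The free Ward identity says that $\int d^2n\,n^\mu G\propto\partial^\mu\log W_1$. Multiplying by $W_a$ shows that, for every $a$, the flux $2aW_aG$ has angular average $1$ and no dipole moment.

Also $\int d^2n\,n^\mu H=0$. Indeed, $H$ is linear in the spin-$(2,0)$ tensor $\Theta$, and no vector can be built from that tensor and $x_+$.

### 3.2. Positivity of the energy flux

**Diagonal elements.** Let $e_m$ be the normalized expectation value of $2aW_aG$ in $|m\rangle$. At $P=1$, the rows $U,V$ in (3.8) are orthonormal and $k=\Lambda\Pi\Lambda^\dagger$. We must average

$$|U_1|^4\,v'^4(1-w')^mw'^{\,4-m}.$$

Here $v'=V(1-\Pi)V^\dagger$ and $w'=U\Pi'U^\dagger$, where

$$\Pi'=(1-\Pi)-\frac{(1-\Pi)V^\dagger V(1-\Pi)}{v'}$$

is a projector of rank $a-1$ that annihilates $V$.

For fixed $V$, the vector $U$ is uniform on the unit sphere of the $(2a-1)$-dimensional space $V^\perp$. This space contains the first basis vector, because $V_1=0$. Thus $w'$ has the beta distribution with parameters $(a-1,a)$, as it does in (2.3). With $\xi=\Pi'_{11}$, the mean of $\frac12|U_1|^4$ at fixed $w'$ is

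$$\frac{\xi^2w'^2}{(a-1)a}+\frac{2\xi(1-\xi)\,w'(1-w')}{(a-1)a}+\frac{(1-\xi)^2(1-w')^2}{a(a+1)}.$$

Let $R$ be the squared norm of the last $a-1$ entries of $V$. The definition of $\Pi'$ gives

$$|z|^2v'\xi=|z_2|^2R\equiv\beta,\qquad|z|^2v'(1-\xi)=|z_1|^2(R+|V_2|^2)\equiv\alpha .$$

The operation $[\ ]_z$ picks out the term $\alpha^2\beta^2$ in $(\alpha+\beta)^2$ times $\beta^2$, $2\alpha\beta$ or $\alpha^2$. The three terms above therefore have weights $1:4:1$. Averaging over $w'$ and dividing by the norm, we find

$$e_m\propto\frac{(a+3-m)(a+4-m)+4(a+m)(a+3-m)}{(a-1)a}+\frac{(a+m)(a+m+1)}{a(a+1)},$$

with a constant independent of $m$. The state $m=0$ is a scalar, so the sum rule gives $e_0=1$. Hence

$$e_m=1-\frac{m(m-1)}{3(a+1)^2}.\tag{3.9}$$

As checks, the spin-$\frac12$ state has $e_1=1$, and the helicity-2 state has $e_4=0$ in the free theory.

**The interference term.** The state $|2\rangle$ is a helicity-1 member of a spin-1 sextet of $SU(4)$ with two oscillators. There is a second spin-1 sextet, with six oscillators. Its corresponding member $|2'\rangle$ has flavors $1,2$ in the state $(1,1)$ and flavors $3,4$ in the state $(1,0)$.

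The exchange $x_+\leftrightarrow x_-$ swaps particles and holes, and it preserves $W_a$ and (3.8). So the two sextets have equal norms and equal diagonal fluxes.

We now compute $J=\langle2'|W_aH|2\rangle$. Use (2.1) with $j=3,4,5$, replacing $x_{12}$ by $\partial/\partial k_{21}$. The transform of $(\det x_+)^{-a}H$ is

$$\frac{(\det k)^{a+1}}{\pi\Gamma(a)\Gamma(a+2)\,v^3}\ \times\ \text{coefficient of }\epsilon^2\text{ in }\Theta(k_{12}/v+\epsilon).$$

Each flavor therefore contributes

$$\Big(\vartheta_2+\Big(\frac{k_{12}}v+\epsilon\Big)\vartheta_1\Big)e^{\vartheta k\bar\vartheta}=\vartheta_2+\Big(\frac{k_{12}}v+\epsilon\Big)\vartheta_1+\vartheta_1\vartheta_2\big[(\epsilon k_{21}-w)\bar\vartheta_1+\epsilon v\bar\vartheta_2\big].$$

By (2.2), the amplitude for $(0,0)\to(1,0)$ is $k_{12}/v+\epsilon v'$. The amplitude for $(1,0)\to(1,1)$ is $w-\epsilon k_{21}$. The coefficient of $\epsilon^2$ in the product of their squares is $v'^2(w^2-4ww''+w''^2)$. Thus

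$$J=\frac{\int_0^1dv\,v^{a-1}v'^{\,a+1}\int dw\,dw'\,w^{a+1}w'^{\,a-2}\,(w^2-4ww''+w''^2)}{\pi\,\Gamma(a)^2\,\Gamma(a+2)\,\Gamma(a-1)}.$$

The integral over the simplex equals $\Gamma(a+2)\Gamma(a-1)/\Gamma(2a+4)$ times

$$(a+2)(a+3)-4(a+2)+2=a(a+1).$$

Using (2.4), we obtain

$$J=\frac{a^2(a+1)^2}{\pi\Gamma(2a+2)\Gamma(2a+4)},\qquad\frac{J}{\mathcal N_2}=\frac{2(a+1)}{(a-1)a(a+2)(a+3)}.\tag{3.10}$$

**The inequality.** The flux conserves helicity about $n$. On a spin-1 multiplet, the absence of a dipole makes its values at helicities $\pm1$ equal. The angular average is one third of the sum over helicities.

The sum rules therefore fix the helicity zero elements. The diagonal one is $3-2e_2$, and the off-diagonal one is $-2J/\mathcal N_2$. On the two normalized helicity zero states, (3.7) becomes

$$\begin{pmatrix}\mathsf e&\bar c\,\mathsf j\\ c\,\mathsf j&\mathsf e\end{pmatrix},\qquad\mathsf e=\frac{\Delta}{2a}\left(1+\frac4{3(a+1)^2}\right),\qquad|\mathsf j|=\frac{4(a+1)}{(a-1)a(a+2)(a+3)}.$$

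Input (I) requires $|c|\le\mathsf e/|\mathsf j|$. Since $|c|=|\nabla\Delta|$, this is $|\nabla\Delta|\le\frac{\Delta}{2a}f(2a)$. $\square$

For the Konishi operator, (III) gives $|\nabla\gamma_K|=\gamma_K-\frac13\gamma_K^2+\dots$, while $f=\gamma_K+\frac5{12}\gamma_K^2+\dots$. The one-loop result played no part in the proof. Its exact saturation of the bound is thus a check on the normalizations, and it shows that $f$ cannot be multiplied by any constant smaller than one.

### 3.3. $SL(2,\mathbf Z)$ action on the Konishi multiplet

With $s=(\Delta+2)^2/4$, we have

$$\frac{d\Delta}{f(\Delta)}=\frac{12s\,ds}{(s-1)(s-4)(3s+4)}=\left(\frac1{s-4}-\frac{4/7}{s-1}-\frac{9/7}{3s+4}\right)ds .$$

Hence $d\Delta/f=d\log\mathcal F$, where $\gamma=\Delta-2$ and

$$\mathcal F(\gamma)=\frac{\gamma\,(1+\frac\gamma8)}{\big[(1+\frac\gamma2)(1+\frac\gamma6)\big]^{4/7}\big(1+\frac{3\gamma}8+\frac{3\gamma^2}{64}\big)^{3/7}}=\gamma-\frac5{12}\gamma^2+\dots\tag{3.11}$$

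This function increases from $0$ to $\mathcal F_\infty=\frac18\,12^{4/7}(64/3)^{3/7}\approx1.92$.

We define the Konishi operator at finite coupling by following its dimension continuously from $\tau_2=\infty$. Any continuous choice is allowed at a level crossing. Its dual under $M\in SL(2,\mathbf Z)$, with bottom row $(q,p)$, has anomalous dimension $\gamma_{(p,q)}(\tau)=\gamma_K(M\tau)$. We do not assume that these duals are distinct operators.

***Theorem 2.*** *Let $d$ be the hyperbolic distance.*

*(i) Any continuously followed singlet scalar long multiplet satisfies*

$$e^{-d(\tau,\tau')}\le\frac{\mathcal F(\gamma(\tau'))}{\mathcal F(\gamma(\tau))}\le e^{d(\tau,\tau')}.\tag{3.12}$$

*In particular, it does not reach the unitarity bound at any finite $\tau$.*

*(ii) At fixed $\theta$, the function $\tau_2\,\mathcal F(\gamma_K)$ is non-decreasing in $\tau_2$. For all $N$, $\tau$ and coprime $(p,q)$,*

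$$\mathcal F\big(\gamma_{(p,q)}(\tau)\big)\le\frac{3N}{\pi}\,\frac{|p+q\tau|^2}{\tau_2}.\tag{3.13}$$

*The constant $3N/\pi$ is optimal.*

*Proof.* Theorem 1 gives $|\nabla\log\mathcal F|\le1$ wherever $\gamma>0$. Integrating along a geodesic shows that $\mathcal F$ cannot vanish at finite distance, and gives (3.12).

Along a vertical line, the same inequality gives $\partial_2\log(\tau_2\mathcal F)\ge0$. By (III), $\tau_2\mathcal F(\gamma_K)\to3N/\pi$ as $\tau_2\to\infty$. So $\mathcal F(\gamma_K)\le3N/(\pi\tau_2)$, with equality in the limit. Now replace $\tau$ by $M\tau$, whose imaginary part is $\tau_2/|p+q\tau|^2$. $\square$

The right side of (3.13) is the leading term of (1.1). The inequality includes all loop, non-planar and instanton corrections. For the Konishi operator itself, it gives a finite bound whenever $g^2N\le25$, uniformly in $N$ and $\theta$. Taking $\tau'=M\tau$ in (3.12) also bounds the splitting between any two members of a multiplet.

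The theorem of [1] on $\theta$ dependence can now be made quantitative. The lowest singlet anomalous dimension $\gamma_{\min}(\tau)$ is modular invariant whether or not levels cross, and it obeys (3.12). For $\tau_2\le1$,

$$\mathcal F\big(\gamma_{\min}(i\tau_2)\big)\le\frac{3N\tau_2}{\pi},\qquad\max_{\tau_1}\mathcal F\big(\gamma_{\min}(\tau)\big)\ge e^{-1/2}\mathcal F\big(\gamma_{\min}(i)\big)>0 .$$

The first inequality follows from (3.13) with $(p,q)=(0,1)$. For the second, choose $\tau_1$ so that $|\tau|^2=\tau_2$. Then $-1/\tau$ has imaginary part $1$, and an integer translate of it lies within distance $\frac12$ of $i$. So the ratio of the largest to the smallest value of $\mathcal F$ over $\theta$ grows at least like $g^2$ at strong coupling.

Finally, it was expected in [1] that the duals with $q\ne0$ become infinitely heavy as $g\to0$. This follows whenever they are distinct operators, given the usual assumption that the ordered spectrum tends to the free one uniformly in $\theta$.

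To see this, fix a half-integer $L$. Free scalars have integer dimensions, so no singlet scalar has dimension $L$ in some half-plane $\tau_2>y_L$. If $\Delta_{(p,q)}<L$ at one point of this half-plane, then by continuity $\Delta_{(p,q)}<L$ throughout it. But $\Delta_{(p+jq,q)}(\tau)=\Delta_{(p,q)}(\tau+j)$ for every integer $j$. Infinitely many operators would then lie below $L$, contradicting discreteness. Hence $\Delta_{(p,q)}\to\infty$.

## 4. Discussion

We have shown that the energy flux in a singlet scalar long multiplet is fixed by $\Delta$ and $\nabla\Delta$, and that its positivity limits how fast any long multiplet's dimension can vary. The limit does not depend on $N$. The argument needs the marginal operator and the stress tensor to lie in one multiplet, so it does not extend directly to $\mathcal N=2$ theories.

The Konishi multiplet contains a spin-four current that is conserved at $g=0$. By (3.12), its anomalous dimension cannot decrease faster than $e^{-d}$ along any path, and the path $\tau_2\to\infty$ attains this rate. For this current, the estimate of [7] thus becomes an explicit inequality at all couplings, with the optimal exponent for the CFT distance conjecture [18].

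The results have limits. The bound is sharp at one loop but not at two loops. Since $f\sim\Delta^3/32$ at large $\Delta$, the inequality (3.13) is empty once its right side exceeds $\mathcal F_\infty$. At intermediate coupling, the numerical bounds of [5] on the lightest singlet are stronger for the values of $N$ where they have been computed. Those bounds do not constrain derivatives or heavier operators.

We have also not decided whether the Konishi operator is an $SL(2,\mathbf Z)$ singlet at finite $N$. Our bounds hold in either case. A lower bound on the gap between the two lightest singlets over a fundamental domain would settle the question.

## References

[1] L.-S. Tseng, "SL(2,Z) Multiplets in N=4 SYM Theory," hep-th/0212172.

[2] L. F. Alday and G. P. Korchemsky, "Revisiting Instanton Corrections to the Konishi Multiplet," arXiv:1605.06346.

[3] C. Beem, L. Rastelli, A. Sen and B. C. van Rees, "Resummation and S-duality in N=4 SYM," arXiv:1306.3228.

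[4] C. Beem, L. Rastelli and B. C. van Rees, "More N=4 Superconformal Bootstrap," arXiv:1612.02363.

[5] S. M. Chester, R. Dempsey and S. S. Pufu, arXiv:2111.07989 and arXiv:2312.12576.

[6] S. M. Chester, D. R. Pavarini and A. Piazza, "Bootstrapping Holographic Theories in the Planar Limit," arXiv:2609.31576.

[7] F. Baume and J. Calderón-Infante, "On Higher-Spin Points and Infinite Distances in Conformal Manifolds," arXiv:2305.05693.

[8] H. Ooguri and Y. Wang, "Universal Bounds on CFT Distance Conjecture," arXiv:2405.00674.

[9] D. M. Hofman and J. Maldacena, "Conformal Collider Physics," arXiv:0803.1467.

[10] C. Córdova, J. Maldacena and G. J. Turiaci, "Bounds on OPE Coefficients from Interference Effects in the Conformal Collider," arXiv:1710.03199.

[11] A. Manenti, A. Stergiou and A. Vichi, "Implications of ANEC for SCFTs in Four Dimensions," arXiv:1905.09293.

[12] K. Intriligator, hep-th/9811047; K. Intriligator and W. Skiba, hep-th/9905020.

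[13] T. Faulkner, R. G. Leigh, O. Parrikar and H. Wang, arXiv:1605.08072; T. Hartman, S. Kundu and A. Tajdini, arXiv:1610.05308.

[14] K. Papadodimas, "Topological Anti-Topological Fusion in Four-Dimensional Superconformal Field Theories," arXiv:0910.4963, section 8.

[15] M. Bianchi, S. Kovacs, G. C. Rossi and Y. S. Stanev, "Anomalous Dimensions in N=4 SYM Theory at Order $g^4$," hep-th/0003203.

[16] P. J. Heslop and P. S. Howe, "Aspects of N=4 SYM," hep-th/0307210.

[17] A. V. Belitsky, S. Hohenegger, G. P. Korchemsky and E. Sokatchev, "N=4 Superconformal Ward Identities for Correlation Functions," arXiv:1409.2502.

[18] E. Perlmutter, L. Rastelli, C. Vafa and I. Valenzuela, "A CFT Distance Conjecture," arXiv:2011.10040.
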